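\documentclass[10pt,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}
\title{Beyond the impulse: waveform dependence of the breather threshold in an electrical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete breathers in a driven nonlinear electrical lattice survive only above a threshold amplitude, and it has been proposed that the impulse of the excitation fixes this threshold for every waveform. We prove from the circuit equations that, at any damping and coupling, the impulse needed at threshold is unbounded as the waveform varies. We then derive the law that holds at weak damping for single-humped source and breather voltages: the inverse threshold is a positively weighted integral of the largest charges that the source can deliver in time windows of all lengths. This gives a necessary and sufficient condition for one waveform to outperform another for every nonlinear capacitance. For bell-shaped excitations, the impulse predicts the threshold within a sharp factor $2$ and the first Fourier coefficient within a sharp factor $\pi/2$. We construct a figure of merit that reaches $\sqrt2$ and prove that none does better. We also determine the optimal waveforms at small nonzero damping.
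\end{abstract}
\maketitle

\section{Introduction}

Nonlinearity can confine a time-periodic oscillation to a few sites of a lattice. In the presence of losses these discrete breathers (DBs) \cite{reviews} must be fed by an external source, and they disappear when the source is too weak. Electrical lines loaded with varactor diodes are a convenient setting in which to study this threshold, because the drive can be programmed and every node can be monitored \cite{electric}.

The dependence of the threshold on the shape of the periodic excitation (PE) was examined numerically for Klein--Gordon chains in Ref.~\cite{CCP}, and experimentally for an electrical ring by Palmero, Cuevas-Maraver, English and Chac\'on \cite{PCEC}. Both works concluded that the controlling quantity is the \textit{impulse}, that is, the integral of the PE between consecutive zeros. Both also noticed that the data follow the first Fourier coefficient more closely. In one family of PEs with shape parameter $m$, the measured threshold is lowest at $m\approx0.64$, whereas the impulse is largest at $m\approx0.717$. The analytical argument for the impulse rests on a mean value theorem whose intermediate time depends on the waveform, so it bounds the error of neither rule.

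Several rigorous tools bear on the question. DBs can be continued from the uncoupled limit in conservative and dissipative networks \cite{MA,SM}, and their stability can be studied through symplectic signatures \cite{MS}. The survival of a conservative orbit under weak damping and forcing is decided by a Melnikov function, for which Cenedese and Haller \cite{CH} treat any number of degrees of freedom. The leading-order energy balance used below is an instance of that theory. Melnikov functions have also been used to follow chaos thresholds under elliptic forcing \cite{Chacon}, and optimal waveforms, including square ones, are known for the entrainment of phase oscillators with a given phase response \cite{entrainment}. These works start from a given system. To our knowledge, they leave open which conclusions about waveforms hold independently of the nonlinearity, and this is what the impulse rule is about.

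We answer that question here. We express the threshold through a function of the waveform whose initial slope is the impulse (Result 1). This yields the exact range of the ratio of two thresholds over all capacitance laws (Result 2), the sharp errors of the two existing rules, and a best possible replacement (Result 3). We then prove that the impulse rule fails within the family used in Ref.~\cite{PCEC}, with the optimum displaced in the observed direction (Result 4), and we find the optimal PEs (Result 5). Result 4(a) holds for all damping and coupling. The others concern weak damping and need a regularity condition on the lossless breather, which we prove at weak coupling for any number of nodes.

\section{Theoretical setup}

We consider the ring of Refs.~\cite{electric,PCEC}, with $N\ge3$ cells. Each node is grounded through an inductor $L_2$ and a varactor with capacitance $C(V)$ and conduction current $I_d(V)$. It is joined to its neighbors by inductors $L_1$, and to a common source $V_s(t)$ by a resistor $R$. Let $Q_n=\int_0^{V_n}C\,dV$ be the charge and $\Phi_n$ the flux at node $n$. Measuring capacitance in units of a reference value $C_0$ and time in units of $\sqrt{L_2C_0}$, Kirchhoff's laws read
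\begin{equation}
\dot Q_n=-(\Lambda\Phi)_n+\epsilon\,[V_s(t)-h(V_n)],\qquad \dot\Phi_n=V_n=v(Q_n).
\label{model}
\end{equation}
Here $(\Lambda\Phi)_n=\Phi_n+\kappa(2\Phi_n-\Phi_{n+1}-\Phi_{n-1})$, $\kappa=L_2/L_1$, $\epsilon=R^{-1}\sqrt{L_2/C_0}$ and $h(V)=V+RI_d(V)$. A leakage resistor may be included in $h$. We assume that $C$ is smooth and positive and that $h$ is smooth with $h(0)=0$ and $h'\ge1$. Weak damping means small $\epsilon$ at fixed $h$. We put $\omega_0^2=v'(0)$.

The source is $V_s=Ag(t)$, where $A\ge0$ and the waveform $g\not\equiv0$ is bounded, has period $T=2\pi/\omega$ and has zero mean (a constant would only shift $\Phi$). The PE is $\dot V_s$. When it has two lobes per period its impulse is $AI(g)$, where $I(g)$ is the peak-to-peak value of $g$. The \textit{impulse rule} states that the threshold amplitude is proportional to $1/I(g)$.

The energy $H=\frac12\Phi\cdot\Lambda\Phi+\sum_n\int_0^{Q_n}v\,dQ$ obeys
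\begin{equation}
\dot H=\epsilon\sum_nV_n\,[V_s-h(V_n)].
\label{energy}
\end{equation}
Let $X(t)=(Q,\Phi)$ be a $T$-periodic breather of the lossless lattice ($\epsilon=0$), with $Q$ even and $\Phi$ odd in time, and let $U_n(t)$ be its voltages. Writing $\langle\cdot\rangle$ for the average over a period, we define
\begin{equation}
S(t)=\sum_nU_n(t),\qquad D=\sum_n\langle U_nh(U_n)\rangle>0 .
\end{equation}
The function $S$ is even and has zero mean. We call the lattice, together with this breather, \textit{regular} if
\begin{itemize}
\item[(i)] the only $T$-periodic solutions of the equations linearized at $X$ are the multiples of $\dot X$;
\item[(ii)] $\dot S<0$ on $(0,T/2)$.
\end{itemize}

The driven solutions near $X$ are found by the usual Lyapunov--Schmidt reduction (compare Ref.~\cite{CH}). Fix $b>0$ and let $|g|\le1$, $A\le b$. The map $P$ that advances $x=(Q,\Phi)$ from $t=0$ to $t=T$ is smooth in $x$, $\epsilon$ and $V_s\in L^\infty$. Let $\mathcal L=\partial_xP-1$, and let $\nu(\theta)=\nabla H/|\nabla H|^2$ be evaluated at $X(\theta)$. For each phase $\theta$ we solve
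\begin{equation}
P(x)-x=\lambda\,\nu(\theta),\qquad \dot X(\theta)\cdot[x-X(\theta)]=0
\label{LS}
\end{equation}
for $(x,\lambda)$. The Jacobian of this system is
\begin{equation}
\mathcal J=\begin{pmatrix}\mathcal L&-\nu\\ \dot X^{\mathsf T}&0\end{pmatrix}.
\end{equation}
At $\epsilon=0$ we have the solution $(X(\theta),0)$, where $\mathcal L\dot X=0$ and $\nabla H^{\mathsf T}\mathcal L=0$. Hence $\mathcal J$ is invertible there if and only if (i) holds. For small $|\epsilon|$ the implicit function theorem then gives a locally unique solution $x=X(\theta)+O(\epsilon)$, $\lambda=\epsilon TB(\theta,\epsilon,V_s)$, with $B$ smooth. Differentiating (\ref{LS}) at $\epsilon=0$, multiplying by $\nabla H$ and using (\ref{energy}), we obtain
\begin{equation}
B=AM(\theta)-D+O(\epsilon),\qquad M(\theta)=\langle S(t+\theta)g(t)\rangle .
\label{B}
\end{equation}
The remainder is uniform in $g$, as are its derivatives in $A$ and $\theta$.

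Any point within a small distance $r$ of the orbit of $X$, in the maximum norm, satisfies the second equation of (\ref{LS}) for some $\theta$ with $x-X(\theta)=O(r)$. The $T$-periodic solutions that start in this tube therefore correspond to the zeros of $B$. These solutions are what we call the DBs of the driven lattice. The \textit{threshold} $A_c(g)$ is the least amplitude at which one exists. We also define
\begin{equation}
A_0(g)=D/\max_\theta M(\theta).
\label{A0}
\end{equation}

The waveform will enter through the function
\begin{equation}
J_g(\tau)=\max_{t_0}\int_{t_0-\tau}^{t_0+\tau}g(t)\,dt,\qquad 0<\tau<T/2 .
\end{equation}
It is proportional to the largest charge that the source can send through $R$ into a short-circuited cell in a time $2\tau$. We call $g$ \textit{single-humped} if it is even and nonincreasing on $(0,T/2)$. In that case $J_g(\tau)=\int_{-\tau}^{\tau}g\,dt>0$. If also $g(t+T/2)=-g(t)$, then $J_g(T/2-\tau)=J_g(\tau)$, and the impulse and the first Fourier coefficient are
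\begin{equation}
I(g)=J_g'(0^+),\qquad G(g)=2\langle g\cos\omega t\rangle=\frac{2\omega}{T}\int_0^{T/2}J_g(\tau)\sin\omega\tau\,d\tau .
\label{IG}
\end{equation}
If moreover $g$ is concave on $(0,T/4)$, each lobe of the PE is symmetric and has a single peak, and we say that the PE is \textit{bell-shaped}. Examples are the sinusoid, the triangular $g$ (a square-wave PE) and the square $g$ (alternating kicks).

Up to a shift by $T/2$, the two families of Ref.~\cite{PCEC} are
\begin{equation}
\dot g^{(1)}=-\frac1T\operatorname{sn}\Big(\frac{4Kt}{T};m\Big),\qquad
g^{(2)}=\frac{\mathcal N(m)}{4K}\operatorname{cn}\Big(\frac{4Kt}{T};m\Big).
\end{equation}
Here $K=K(m)$ is the complete elliptic integral of the first kind, and the positive differentiable factor $\mathcal N$ keeps the amplitude of the PE fixed. Both waveforms are single-humped and change sign under a shift by $T/2$. For the second one,
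\begin{equation}
I=\frac{\mathcal N}{2K},\qquad J(T/4)=\frac{T\mathcal N\arcsin\sqrt m}{8K^2\sqrt m}.
\label{IJ}
\end{equation}

\section{Waveform-controlled DBs scenario}

\textit{The isolated cell.} Without losses, one cell obeys $\ddot q=-v(q)$. We call it \textit{admissible} if $\omega_0T/\pi$ is not an integer and the cell has an oscillation $q(t)$ of minimal period $T$ at which the derivative of the period with respect to the energy is nonzero. With the maximum of $q$ at $t=0$, the voltage $u=v(q)$ is even and has zero mean. It satisfies $\dot u<0$ on $(0,T/2)$, and $\ddot u=-v'(q)u\ne0$ at both ends of this interval. Our sharpness statements rest on the fact that $u$ can approach any rectangular pulse. Let $\chi_\tau$ be the $T$-periodic indicator function of $|t|<\tau$.

\medskip\noindent\textbf{Lemma 1.} \textit{For each $\tau\in(0,T/2)$ there are admissible cells whose voltage $u$ is arbitrarily close in $L^1$ to $2(\chi_\tau-2\tau/T)$.}

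\smallskip\noindent\textit{Proof.} Take $u=\tanh[j(\cos\omega t-\cos\omega\tau)]-a_j$, with $a_j$ chosen so that $\langle u\rangle=0$. As $j\to\infty$, $u$ tends to the required pulse and $a_j\to4\tau/T-1\in(-1,1)$. Let $q$ be the even periodic solution of $\ddot q=-u$ that vanishes at the zero $t_j\in(0,T/2)$ of $u$.

Both functions are even and analytic, so $u=\hat u(\cos\omega t)$ and $q=\hat q(\cos\omega t)$ with $\hat u,\hat q$ analytic on $[-1,1]$. Clearly $\hat u'>0$. We also have $\hat q'>0$, because $\dot q=-\int_0^tu\,dt<0$ on $(0,T/2)$ and $\ddot q(0)<0<\ddot q(T/2)$. Hence $v=\hat u\circ\hat q^{-1}$ is analytic, with $v'>0$ and $v(0)=0$. After a smooth extension with $v'>0$, it defines a cell having $q$ as a free oscillation.

At $t_j\to\tau$ we have $|\dot u|=j\omega(1-a_j^2)\sin\omega t_j$ and $|\dot q|\le T$. Thus $\omega_0^2=\dot u(t_j)/\dot q(t_j)\to\infty$. For large $j$ the period $T(E)$, which is analytic up to the energy of $q$ and tends to $2\pi/\omega_0\ne T$ as $E\to0$, is therefore not constant. So there are energies $E$ arbitrarily close to that of $q$ with $T'(E)\ne0$ and $\omega_0T(E)/\pi\notin\mathbb Z$. Replacing $v(Q)$ by $v(c^2Q)$, with $c=T(E)/T$, only rescales time in the voltage and gives an admissible cell. $\square$

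\medskip\textit{The full line.} Regular lattices are obtained by the continuation of MacKay and Aubry \cite{MA}.

\medskip\noindent\textbf{Lemma 2.} \textit{For an admissible cell there is $\kappa_0>0$, independent of $N$, such that for $\kappa\le\kappa_0$ the lattice is regular, with a one-peak breather and $S=u+O(\kappa)$ in $C^2$.}

\smallskip\noindent\textit{Proof.} We solve $\ddot Q+\Lambda v(Q)=0$ in even $T$-periodic functions with the norm $\sum_n\|Q_n\|_{C^2}$. At $\kappa=0$, $Q_n=q\,\delta_{n0}$ is a solution and the linearization is diagonal. For $n\neq0$ it is $\partial_t^2+\omega_0^2$, which is invertible. For $n=0$ it is $\partial_t^2+v'(q)$, whose periodic kernel is spanned by the odd function $\dot q$ because $T'(E)\ne0$. The inverse on even functions is thus bounded independently of $N$, and the implicit function theorem gives $Q_n=q\,\delta_{n0}+O(\kappa)$ in the above norm, with $\Phi=-\Lambda^{-1}\dot Q$.

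Condition (ii) follows from the properties of $u$ and the evenness of $S$. Finally, $\mathcal J$ is block diagonal and invertible at $\kappa=0$, and it changes by $O(\kappa)$ in the maximum norm. So $\mathcal J^{-1}$ is bounded uniformly in $N$, which gives (i). $\square$

\medskip\noindent\textbf{Result 1 (threshold law).} \textit{Consider a regular lattice and waveforms with $|g|\le1$ and $A_0(g)\le b/2$. There is $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$.}

\textit{(a) Within $0\le A\le b$, DBs exist exactly for $A\ge A_c$, and $A_c=A_0+O(\epsilon)$ uniformly in $g$.}

\textit{(b) For every waveform,}
\begin{equation}
\frac1{A_0(g)}\le\int_0^{T/2}w(\tau)J_g(\tau)\,d\tau,\qquad w(\tau)=-\frac{\dot S(\tau)}{TD}>0 .
\label{law}
\end{equation}
\textit{If $g$ is single-humped, equality holds, and $A_c=A_0+O(\epsilon^2)$ for a fixed lattice and waveform.}

\textit{(c) For the lattices of Lemma 2, with $\kappa_0$ small enough, $\epsilon_0$ and the estimate in (a) are independent of $N$ and $\kappa$. An exponentially stable DB exists for almost every $A\in(A_c,b)$, so $A_c$ is also the threshold for stable DBs.}

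\textit{(d) For those lattices, suppose that rest and the translates of $q$ are the only $T$-periodic motions of the lossless cell with $|V|\le V_{\max}$. Let $\delta>0$. If $\kappa$ and $\epsilon$ are small enough, independently of $N$ and $g$, then for $A\le(1-\delta)A_0$ every $T$-periodic solution with $|V_n|\le V_{\max}$ is spatially homogeneous.}

\smallskip
The hypothesis of (d) holds, for instance, if the period increases with the energy and $\omega_0<2\omega$. When $S$ is sinusoidal, Eqs.~(\ref{IG}) and (\ref{law}) give $A_0\propto1/G$, the rule observed in Refs.~\cite{CCP,PCEC}. The impulse rule corresponds to a weight concentrated at the ends of the interval, that is, to a breather voltage made of spikes.

\smallskip\noindent\textit{Proof of (a).} By (\ref{B}), $B<0$ at $A=0$. Also $B<0$ at the phases where $M\le0$, and such phases exist because $M$ has zero mean. Wherever $B\ge0$ we have $M\ge D/(2b)$ and hence $\partial_AB>0$. So $B$ has a zero if and only if $\max_\theta B\ge0$, and this property persists as $A$ increases. The claim follows from $\max_\theta B=D(A/A_0-1)+O(\epsilon)$.

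\smallskip\noindent\textit{Proof of (b).} Inserting $S(t)=S(T/2)-\int_0^{T/2}\dot S(\tau)\chi_\tau(t)\,d\tau$ in $M$ gives
\[
\frac{M(\theta)}D=\int_0^{T/2}d\tau\,w(\tau)\int_{-\theta-\tau}^{-\theta+\tau}g\,dt .
\]
The inner integral is at most $J_g(\tau)$. For single-humped $g$ it equals $J_g(\tau)$ at $\theta=0$, for all $\tau$ simultaneously.

In that case we can also write $g=\text{const}+\int\chi_\tau\,d\rho(\tau)$, with $\rho$ a positive measure on $(0,T/2)$. Then
\[
TM'(\theta)=\int[S(\theta+\tau)-S(\theta-\tau)]\,d\rho<0\quad(0<\theta<T/2),\qquad TM''(0)=2\int\dot S\,d\rho<0 .
\]
The even function $M$ thus has a unique, nondegenerate maximum. It follows that $\max_\theta B$ is smooth near $(A,\epsilon)=(A_0,0)$, and that $A_c$ is smooth in $\epsilon$ through $\epsilon=0$. Since $g$ is even, the change $(t,\Phi,\epsilon)\to(-t,-\Phi,-\epsilon)$ preserves both (\ref{model}) and the orbit of $X$. Hence $A_c$ is even in $\epsilon$.

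\smallskip\noindent\textit{Proof of (c).} In the maximum norm, $\mathcal J^{-1}$ and the derivatives of $P$ are bounded independently of $N$. The vectors $\dot X$ and $\nabla H$ and their time derivatives have bounded $\ell^1$ norms. The reduction, and with it (a), is therefore uniform.

For stability we use the symplectic form, as in Ref.~\cite{MS}. A perturbation $z=(\xi,\phi)$ of a DB obeys
\[
\dot\xi_n=-(\Lambda\phi)_n-\epsilon\gamma_n\xi_n,\qquad\dot\phi_n=v'(Q_n)\xi_n,\qquad\gamma_n=h'(V_n)v'(Q_n)>0 .
\]
For two solutions $z,z'$ let $\Omega_n=\xi_n\phi_n'-\phi_n\xi_n'$ and $\Omega=\sum_n\Omega_n$. Since $\Lambda$ is symmetric,
\begin{equation}
\Omega(T)-\Omega(0)=-\epsilon\int_0^T\sum_n\gamma_n\Omega_n\,dt .
\label{form}
\end{equation}
Put $\eta=\kappa+\epsilon$. Over one period the linear evolution is within $O(\eta)$ of the one for $\kappa=\epsilon=0$, in the Euclidean operator norm and uniformly in $N$. The latter consists of $2\times2$ blocks. Its multipliers are $1,1$ at node $0$ and the nonreal numbers $e^{\pm i\omega_0T}$ at the other nodes. The Floquet multipliers of the DB therefore form three separated groups, whose spectral projections differ by $O(\eta)$ from the unperturbed ones.

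Let $\mu$ be a multiplier near $e^{i\omega_0T}$. Up to an error of norm $O(\eta)$, its Floquet solution is $z_n=c_ne^{i\omega_0t}(1,-i\omega_0)$, with $c_0=0$ and $\sum|c_n|^2=1$. Taking $z'=\bar z$ gives $\Omega(0)=2i\omega_0+O(\eta)$ and $\Omega(T)=|\mu|^2\Omega(0)$. Then (\ref{form}) yields
\[
|\mu|^2=1-\epsilon\,[Th'(0)\omega_0^2+O(\eta)]<1 .
\]
For the two multipliers $\mu_1,\mu_2$ near $1$, take as $z(0),z'(0)$ the projections on their invariant plane of the two unit vectors of node $0$. Now $\Omega(0)=1+O(\eta)$ and $\Omega(T)=\mu_1\mu_2\Omega(0)$, so
\[
\mu_1\mu_2=1-\epsilon\,[T\langle\gamma_0\rangle+O(\eta)]<1 .
\]
The DB is thus exponentially stable if $(\mu_1-1)(\mu_2-1)>0$. The other multipliers form nonreal conjugate pairs, so this condition is $\det\mathcal L>0$.

Differentiating (\ref{LS}) in $\theta$ at a zero of $B$ gives $\mathcal L\,\partial_\theta x=(\partial_\theta\lambda)\nu$. By Cramer's rule,
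\[
\epsilon T\,\partial_\theta B=(\dot X\cdot\partial_\theta x)\,\frac{\det\mathcal L}{\det\mathcal J}.
\]
Here $\dot X\cdot\partial_\theta x=|\dot X|^2+O(\epsilon)>0$, and $\det\mathcal J$ has the same sign for all $\theta$. It is therefore enough that $B$ have zeros with slopes of both signs. Since $\partial_AB>0$ on the zero set, this set is the graph of a smooth function $A(\theta)$. By Sard's theorem all zeros are simple for almost every $A$. For $A>A_c$ the periodic function $B$ takes both signs, so both slopes occur.

\smallskip\noindent\textit{Proof of (d).} The relations $\Lambda\langle\Phi\rangle=-\epsilon\langle h(V)\rangle$ and $\dot\Phi_n=V_n$ bound the fluxes. Each node then solves the lossless cell equations with an $O(\eta)$ forcing. By the Arzel\`a--Ascoli theorem, as $\eta\to0$ its motion is within $o(1)$ either of rest or of a translate of the free oscillation, uniformly in $n$, $N$ and $g$. Let $\mathcal E$ be the set of nodes of the second kind.

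Because $e^{i\omega_0T}\neq1$, an isolated driven cell has a periodic response of size $O(\epsilon)$. Let $d_n$ be the uniform distance between this response and the motion of node $n$. For $n\notin\mathcal E$, subtracting the two equations and inverting the nonresonant linear part gives $d_n\le\text{const}\cdot\kappa\,(d_{n-1}+2d_n+d_{n+1})$. Summing, we find $\sum_{n\notin\mathcal E}d_n=O(\kappa)|\mathcal E|$.

By (\ref{energy}), the powers $p_n=\langle V_n[V_s-h(V_n)]\rangle$ add up to zero, and the power of the isolated response vanishes. Hence $|p_n|=O(d_n)$ outside $\mathcal E$, while $p_n\le D(A/A_0-1)+o(1)$ in $\mathcal E$. This gives $0\le|\mathcal E|\,[-\delta D+o(1)]$. So $\mathcal E$ is empty, and then every $d_n$ vanishes. $\square$

\medskip\textit{Comparison of waveforms.} In Eq.~(\ref{law}) the lattice enters only through $w$. Lemma 1 shows that nothing beyond the positivity of $w$ is universal.

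\medskip\noindent\textbf{Result 2.} \textit{For a single-humped waveform $g$ and any waveform $f$,}
\begin{equation}
\sup_{\text{regular lattices}}\frac{A_0(g)}{A_0(f)}=\sup_{0<\tau<T/2}\frac{J_f(\tau)}{J_g(\tau)} .
\label{ratio}
\end{equation}
\textit{In particular, $A_0(g)\le A_0(f)$ in every regular lattice if and only if $J_g(\tau)\ge J_f(\tau)$ for every $\tau$. The supremum is unchanged if only the lattices of Result 1(c), which carry stable DBs, are allowed.}

\smallskip\noindent\textit{Proof.} The left side is at most the right side by (\ref{law}), used as an inequality for $f$ and as an equality for $g$. Conversely, $D$ cancels in $A_0(g)/A_0(f)$, and $\max_\theta M$ is continuous in $S\in L^1$. By Lemmas 1 and 2, $S$ can approach $2(\chi_\tau-2\tau/T)$. Then $\max_\theta M$ tends to $2J_f(\tau)/T$ for $f$ and to $2J_g(\tau)/T$ for $g$. $\square$

\smallskip
For two single-humped waveforms, this criterion is the majorization order of Hardy, Littlewood and P\'olya \cite{HLP}. It involves the whole function $J_g$, so no rule of the form $A_0\propto1/\Pi(g)$, with $\Pi(g)>0$ a number depending only on the waveform, can be exact in all lattices. We measure the error of such a rule by
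\[
\Gamma[\Pi]=\sup\frac{A_0(g)\,\Pi(g)}{A_0(f)\,\Pi(f)},
\]
where the supremum runs over regular lattices and over pairs $f,g$ with bell-shaped PEs. An exact rule would have $\Gamma=1$.

\medskip\noindent\textbf{Result 3.} \textit{Let $\Pi_*(g)=\sqrt{I(g)\,J_g(T/4)}$ be the geometric mean of the impulse and the area of one lobe of the source voltage. Then}
\begin{equation}
\Gamma[I]=2,\qquad\Gamma[G]=\frac\pi2,\qquad\Gamma[\Pi_*]=\sqrt2,
\end{equation}
\textit{and $\Gamma[\Pi]\ge\sqrt2$ for every $\Pi$.}

\smallskip\noindent\textit{Proof.} By (\ref{ratio}), $\Gamma[\Pi]$ is the supremum over $\tau\le T/4$ of the quotient between the largest and the smallest value of $J_g(\tau)/\Pi(g)$. For $I$, $G$ and $\Pi_*$ we may normalize $g(0^+)=1$. Put $s=4\tau/T$ and let $\bar g(s)=J_g(\tau)/(2\tau)$ be the mean of $g$ over $(0,\tau)$.

Concavity gives $1-4t/T\le g\le1$ on $(0,T/4)$. Hence $1-s/2\le\bar g(s)\le1$, with the bounds attained by the triangular and the square waveform. This proves $\Gamma[I]=2$. For this same pair, $J_{\rm sq}/J_{\rm tri}$ takes all values in $(1,2]$. So any $\Pi$, with $a=\Pi({\rm sq})/\Pi({\rm tri})$, has $\Gamma[\Pi]\ge\max(a,2/a)\ge\sqrt2$.

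For $G$ we use the variable $y=\pi/2-\omega t\in(0,\pi/2)$, in which $g$ is nonnegative, nondecreasing and concave. It is therefore a positive superposition of the trapezoids $\min(y,\sigma)/\sigma$, with $0\le\sigma\le\pi/2$ and $\sigma=0$ standing for the constant $1$. Since $J_g$ and $G$ are both linear on this class, it is enough to compare trapezoids. The waveform $\min(y,\sigma)$ has $G=(4/\pi)\sin\sigma$ and $J=(2/\omega)k(\sigma,y_0)$, where
\[
k(\sigma,y_0)=\int_{y_0}^{\pi/2}\min(y,\sigma)\,dy,\qquad y_0=\frac\pi2-\omega\tau .
\]
For $\sigma<\sigma'$ the quotient $\min(y,\sigma')/\min(y,\sigma)$ is nondecreasing in $y$, and so
\[
\frac{\sigma'(\pi-\sigma')}{\sigma(\pi-\sigma)}=\frac{k(\sigma',0)}{k(\sigma,0)}\le\frac{k(\sigma',y_0)}{k(\sigma,y_0)}\le\frac{\sigma'}\sigma .
\]
On $(0,\pi/2]$ we have the elementary bounds
\begin{equation}
1\le\frac\sigma{\sin\sigma}\le\frac\pi2,\qquad\frac{\pi^2}4\le\frac{\sigma(\pi-\sigma)}{\sin\sigma}\le\pi .
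\label{sine}
\end{equation}
(Both quotients are monotonic, as Euler's products for $\sin\sigma$ and $\cos(\pi/2-\sigma)$ show.) The value of $J/G$ at $\sigma'$ divided by its value at $\sigma$ thus lies in $[\pi/4,\pi/2]$. It approaches $\pi/2$ for $\sigma\to0$, $\sigma'=\pi/2$ and $\tau\to0$. Since $4/\pi<\pi/2$, we conclude that $\Gamma[G]=\pi/2$.

Finally, $\Pi_*\propto\sqrt\alpha$ with $\alpha=\bar g(1)\in[1/2,1]$. The function $\bar g(s)=\int_0^1g(sxT/4)\,dx$ is concave, and $0\le g\le1$ on $(0,T/4)$. Therefore
\[
1-s+s\alpha\le\bar g(s)\le\min(1,\alpha/s).
\]
Dividing by $\sqrt\alpha$ and optimizing over $\alpha$ gives
\[
\begin{array}{ll}
1\le\bar g/\sqrt\alpha\le\sqrt2&\quad(0<s\le1/2),\\[2pt]
2\sqrt{s(1-s)}\le\bar g/\sqrt\alpha\le s^{-1/2}&\quad(1/2\le s\le2/3),\\[2pt]
(2-s)/\sqrt2\le\bar g/\sqrt\alpha\le s^{-1/2}&\quad(2/3\le s\le1).
\end{array}
\]
In each line the upper bound is at most $\sqrt2$ times the lower one. In the second line this says that $8s^2(1-s)\ge1$, and that function increases from the value $1$. In the third it says that $s(2-s)^2\ge1$, and that function decreases to the value $1$. Hence $\Gamma[\Pi_*]\le\sqrt2$. $\square$

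\medskip\textit{The elliptic excitations.} We now apply the theory to the two families used in the experiments.

\medskip\noindent\textbf{Result 4.} \textit{(a) For any lattice (\ref{model}), with any $\epsilon>0$, $\kappa\ge0$ and $T$, there is $\delta>0$ such that every $T$-periodic solution is spatially homogeneous if $\langle V_s^2\rangle<\delta^2$. Consequently, the waveform $g^{(2)}$ can sustain a $T$-periodic breather of any kind only if its impulse satisfies}
\begin{equation}
AI\ge2\delta\sqrt{K(m)},
\label{diverge}
\end{equation}
\textit{a bound that diverges as $m\to1$.}

\textit{(b) In every regular lattice, $A_0(g^{(1)})$ is strictly decreasing in $m$. For $g^{(2)}$ and $0<m<1$,}
\begin{equation}
\frac{d\ln J(T/4)}{dm}<-\frac{d\ln A_0}{dm}<\frac{d\ln I}{dm}.
\label{squeeze}
\end{equation}
\textit{If $m_J,m_I\in(0,1)$ maximize $J(T/4)$ and $I$ respectively, every minimizer $m_c$ of $A_0(g^{(2)})$ satisfies $m_J<m_c<m_I$.}

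\smallskip\noindent\textit{Proof of (a).} For a periodic solution, (\ref{energy}) gives
\[
\sum_n\langle V_n^2\rangle\le\sum_n\langle V_nh(V_n)\rangle=\sum_n\langle V_nV_s\rangle\le\delta\Big(N\sum_n\langle V_n^2\rangle\Big)^{1/2},
\]
so the first two sums are at most $N\delta^2$. Since $|h(V)|\le\text{const}\cdot|V|+Vh(V)$, we get $\langle|h(V_n)|\rangle=O(\delta)$. The relations $\Lambda\langle\Phi\rangle=-\epsilon\langle h(V)\rangle$ and $\dot\Phi=V$ then give $\Phi=O(\delta)$ uniformly in time, and (\ref{model}) gives $\langle|\dot Q_n|\rangle=O(\delta)$. Each $Q_n$ vanishes at some time because $\langle V_n\rangle=0$. The whole solution is thus $O(\delta)$.

All linear modes about the rest state are damped, so $1$ is not a multiplier. As $P$ is smooth in $V_s\in L^2$, the implicit function theorem shows that the small periodic solution is unique. It therefore coincides with its translate by one node. Equation (\ref{diverge}) follows from $V_s=(AI/2)\operatorname{cn}$ and
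\[
K\langle\operatorname{cn}^2\rangle=\int_0^{\pi/2}\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-m\sin^2\varphi}}\le1 .
\]

\noindent\textit{Proof of (b).} For $0<t<T/4$ write $\operatorname{sn}(4Kt/T;m)=\sin\varphi$. Then $4t/T$ is the fraction of the weight $(1-m\sin^2\varphi')^{-1/2}$ on $(0,\pi/2)$ that lies in $(0,\varphi)$. The logarithmic $m$-derivative of this weight increases with $\varphi'$, so the fraction decreases with $m$ at fixed $\varphi$. Hence $\varphi$ increases with $m$ at fixed $t$. So do $g^{(1)}(t)=T^{-1}\int_t^{T/4}\operatorname{sn}(4Kt'/T;m)\,dt'$ and $J(\tau)$, and (\ref{law}) gives the first claim.

For $g^{(2)}$ we use Jacobi's product \cite{WW},
\[
\operatorname{cn}\Big(\frac{4Kt}T;m\Big)=c(m)\cos\omega t\prod_{j\ge1}\frac{1+2\varrho^{2j}\zeta+\varrho^{4j}}{1-2\varrho^{2j-1}\zeta+\varrho^{4j-2}},\qquad\zeta=\cos2\omega t,
\]
where $c(m)>0$ and the nome $\varrho\in(0,1)$ has $d\varrho/dm>0$. The logarithmic $\zeta$-derivative of the infinite product is
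\[
\sum_{j\ge1}\frac2{\varrho^j+\varrho^{-j}+2(-1)^j\zeta},
\]
and each term has a positive $\varrho$-derivative. Thus $\psi(t)=\partial_m\ln g^{(2)}(t)$ is strictly decreasing on $(0,T/4)$, with $\psi(0)=d\ln I/dm$.

Now $\partial_m\ln J(\tau)$ is the mean of $\psi$ over $(0,\tau)$ with weight $g^{(2)}$. For $0<\tau<T/4$ it lies strictly between its value at $T/4$ and $\psi(0)$. By (\ref{law}) and the symmetry of $J$, the quantity $-d\ln A_0/dm$ is an average of these means with a positive weight. This proves (\ref{squeeze}).

It follows that $A_0I$ is strictly increasing. Hence $A_0(m)>A_0(m_I)$ for $m>m_I$, and $A_0'(m_I)>0$, so $m_c<m_I$. Likewise $A_0J(T/4)$ is strictly decreasing, which gives $m_c>m_J$. $\square$

\smallskip
Two members of the second family with equal amplitude, period and impulse, one on each side of $m_I$, therefore have different thresholds in every regular lattice at sufficiently weak damping.

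The window $(m_J,m_I)$ does not depend on the lattice. For the exact normalization, $\mathcal N=(1-m)^{-1/2}$ for $m\le1/2$ and $\mathcal N=2\sqrt m$ for $m\ge1/2$, Eq.~(\ref{IJ}) and tabulated values of $K$ give $m_J\approx0.61$ and $m_I\approx0.70$. The fitted normalization of Ref.~\cite{CCP} moves these to about $0.62$ and $0.717$. The measured optimum $m_c\approx0.64$ \cite{PCEC} lies inside the window. This is only a consistency check, since that experiment has $\kappa\approx0.49$ and we have not verified regularity at that coupling.

\medskip\textit{Optimal excitations.} One conclusion of Refs.~\cite{CCP,PCEC} survives exactly: at fixed amplitude and period, the PE of largest possible impulse is the best one. The next statement concerns $A_c$ itself, and the competing waveforms need have no symmetry.

\medskip\noindent\textbf{Result 5.} \textit{Fix a regular lattice, take $b$ large enough and then $\epsilon>0$ small enough.}

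\textit{(a) Among all waveforms with $|\dot g|\le1/T$, the square-wave PE is, up to time shifts, the unique minimizer of $A_c$. Its gain over the sinusoidal PE of the same amplitude satisfies}
\begin{equation}
\frac{\pi^2}8<\frac{A_0(\text{sinusoidal PE})}{A_0(\text{square-wave PE})}<\frac\pi2,
\label{gain}
\end{equation}
\textit{and both bounds are sharp over regular lattices. The impulse rule predicts the unattained value $\pi/2$.}

\textit{(b) Among all waveforms with $I(g)\le1$, the minimum of $A_c$ is attained, and every minimizer takes two values and has one pulse per period. The least impulse that sustains a DB is $2D/\langle|S|\rangle+O(\epsilon)$.}

\smallskip\noindent\textit{Proof.} The argument is a form of Pontryagin's maximum principle. Both classes of waveforms, with $g=0$ included, are convex, weak-$*$ compact and bounded by $1$. Under weak-$*$ convergence the primitives of $V_s$ converge uniformly, and by Gronwall's inequality so do the solutions of (\ref{model}). Hence the least amplitude $A_*$ in either class is attained, at some waveform $g_*$ and phase $\theta_*$.

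We have $B(\theta,\epsilon,A_*g)\le0$ for all $\theta$ and all $g$ in the class, since otherwise $B$ would vanish at a smaller amplitude. So $(\theta_*,g_*)$ maximizes $B$. In particular $\partial_\theta\lambda=0$ there, and therefore $\mathcal L\,\partial_\theta x=0$.

As $\mathcal J$ is invertible, there are unique $\ell$ and $\beta$ with $\ell^{\mathsf T}\mathcal L+\beta\dot X^{\mathsf T}=0$ and $\ell\cdot\nu=1$, and $\ell=\nabla H(X(\theta_*))+O(\epsilon)$. Multiplying the first equation by $\partial_\theta x$ shows that $\beta=0$. Let $\Psi(T,t)$ be the propagator of the linearized equations and $e=(1,\dots,1;0,\dots,0)$. Varying $V_s$ in (\ref{LS}) and multiplying by $\ell$, we find
\[
\delta B=\langle Z\,\delta V_s\rangle,\qquad Z(t)=\ell^{\mathsf T}\Psi(T,t)\,e .
\]
By convexity of the class, $g_*$ maximizes $\langle Zg\rangle$ over it.

The adjoint solution $\ell^{\mathsf T}\Psi(T,t)$ is periodic because $\ell^{\mathsf T}\mathcal L=0$. At $\epsilon=0$ it equals $\nabla H(X(t+\theta_*))^{\mathsf T}$. Thus $Z=S(t+\theta_*)+O(\epsilon)$ in $C^1$, and by (ii) the function $Z-\langle Z\rangle$ has exactly two zeros per period, both simple.

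In case (b), $g_*$ must take its upper value where $Z>\langle Z\rangle$ and a value lower by $1$ elsewhere. The least impulse follows from (\ref{B}), since the maximum of $\langle Sg\rangle$ over this class is $\langle|S|\rangle/2$.

In case (a), let $W$ be a primitive of $Z-\langle Z\rangle$. It is periodic and strictly monotonic on two arcs, so its constant can be chosen to make $W>0$ on an arc of length $T/2$ and $W<0$ on the opposite arc. Then
\[
\langle Zg\rangle=-\langle W\dot g\rangle\le\langle|W|\rangle/T,
\]
with equality only for the square wave $\dot g=-T^{-1}\operatorname{sgn}W$. Finally, the functions $J$ of the square-wave and sinusoidal PEs have quotient $\sigma(\pi-\sigma)/(2\sin\sigma)$, with $\sigma=\omega\tau$. Equation (\ref{gain}) follows from (\ref{sine}) and $w>0$, and its sharpness from (\ref{ratio}). $\square$

\section{Conclusions}

We have proved that the impulse does not determine the breather threshold of the electrical lattice (\ref{model}), at any damping or coupling. In weakly damped regular lattices driven by single-humped waveforms, its role is taken by the function $J_g(\tau)$, of which the impulse is only the initial slope. This function decides exactly when one waveform is better than another for every capacitance law. For bell-shaped excitations it lowers the worst-case error of a one-number prediction from $2$ (impulse) or $\pi/2$ (first Fourier coefficient) to the optimal value $\sqrt2$. It also provides a test that needs no model of the diode: for single-humped waveforms with a common center, $1/A_0(f+g)=1/A_0(f)+1/A_0(g)$.

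Regularity and stability have been proved only at weak coupling. At stronger coupling, conditions (i) and (ii) are hypotheses and the threshold refers to existence. The constants are sharp over all smooth positive capacitance laws, including nonmonotonic ones, so a particular diode may show much smaller errors. It remains open to find the sharp constants for monotonic $C(V)$, and to treat the upper threshold at which the small-amplitude state disappears.

\end{document}
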